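# A Short Martingale Proof for Distributed Averaging in Opinion Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Node Model of Berenbrink et al. (PODC 2023), a random node of a graph repeatedly moves its value towards the mean of $k$ randomly sampled neighbours, and all values tend to a common random limit $F$. The main theorem of that paper bounds the convergence time and, for regular graphs, gives the order of $\operatorname{Var}(F)$. The variance is obtained there from a dual diffusion, a pair of correlated random walks, and the stationary distribution of a non-reversible chain on pairs of nodes.

We replace all of this by one quadratic martingale, which gives $\operatorname{Var}(F)$ exactly in a few lines. The formula also shows that the published lower bound on the variance needs a hypothesis when $k>1$, and it identifies the weakest one. The convergence bounds, and the corresponding theorem for the Edge Model, follow from the same one-step calculation.

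**Keywords:** distributed averaging, opinion dynamics, martingales

## 1 Introduction

We revisit the two averaging processes studied by Berenbrink, Cooper, Gava, Kohan Marzagão, Mallmann-Trenn, Radzik and Rivera [1]. Every node of a connected graph holds a real number. In one step, a single node reads the values of some neighbours and moves its own value towards their mean. The *Node Model* selects this node uniformly and lets it read $k$ random neighbours. The *Edge Model* selects a uniformly random directed edge, whose tail reads its head.

The neighbours make no compensating change, so the average value drifts, and the value $F$ on which the nodes eventually agree is random. The main theorem of [1] says how soon the nodes agree and how far $F$ strays from its expectation.

**Our Results.** We give a short, self-contained proof of that theorem, with a necessary correction to its lower bound on the variance.

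The idea is as follows. A step changes one coordinate of the value vector $\xi$ by a random amount $\delta$. On a regular graph $\delta$ has mean zero, so the square of the sum of the values increases in expectation by $\mathbb E(\delta^2)$. Let $P$ be the lazy random walk matrix. For an explicit $\sigma\in[0,1]$, the quadratic form $\xi^\top(I-\sigma P)\xi$ decreases in expectation by a fixed multiple of the same quantity $\mathbb E(\delta^2)$. A combination of the two is therefore a martingale, and comparing its initial value with its limit gives $\operatorname{Var}(F)$.

Quadratic martingales were used for related processes in [2, 4]. Our contribution is the form $I-\sigma P$, which makes the balance exact for all parameters of the Node Model.

## 2 The Models and Detailed Statements

Let $G=(V,E)$ be a connected graph with $n\ge2$ nodes, $m$ edges and degrees $d_u$. The vector of values after step $t$ is $\xi(t)$, and $\xi(0)$ is deterministic. We fix a constant $\alpha\in(0,1)$ and write $\beta=1-\alpha$.

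**Definition 2.1 (Node Model).** Let $1\le k\le\min_u d_u$. Each step picks a uniformly random node $u$ and a uniformly random set $\{v_1,\dots,v_k\}$ of $k$ distinct neighbours of $u$. It replaces $\xi_u$ by $\alpha\xi_u+\frac{\beta}{k}\sum_i\xi_{v_i}$ and leaves the other values alone.

Let $\pi_u=d_u/2m$. Let $P$ be the matrix with $P_{uu}=1/2$, $P_{uv}=1/(2d_u)$ for adjacent $u,v$, and zeros elsewhere, and let $\lambda_2(P)$ be its second-largest eigenvalue. Following [1], we measure disagreement by
$$\phi(x)=\frac12\sum_{u,v}\pi_u\pi_v(x_u-x_v)^2 .$$
For $\varepsilon\in(0,1)$, let $T=T_\varepsilon$ be the first time $t$ with $\phi(\xi(t))\le\varepsilon$. As in [1], we shift the initial values so that they are *centred*, that is, $\sum_u\pi_u\xi_u(0)=0$. For a $d$-regular graph we put
$$\sigma=\frac{d(k-1)}{k(d-1)}\in[0,1]\qquad(\sigma=0\text{ if }k=1).$$

**Theorem 2.2 (Node Model).**

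1. *(Convergence time.) With high probability $T=O(B)$, where*
$$B=\frac{n\log\big(n\|\xi(0)\|_2^2/\varepsilon\big)}{1-\lambda_2(P)} .$$
*There is an initial state, the same for all $k$, for which this bound is tight up to constants: for every constant $b>0$ there is $c=c(\alpha,b)>0$ such that $\Pr(T>cB)>n^{-b}$ for all large $n$.*

2. *(Concentration.) If $G$ is $d$-regular, then for every $k$,*
$$\operatorname{Var}(F)=\frac{\beta\;\xi(0)^\top(I-\sigma P)\,\xi(0)}{(\alpha+\beta\sigma/2)\,n^2+\beta(1-\sigma)\,n}. \tag{1}$$

**Corollary 2.3.** *If $G$ is $d$-regular, then for every $k$,*
$$\beta\big(1-\sigma\lambda_2(P)\big)\frac{\|\xi(0)\|_2^2}{n^2}\;\le\;\operatorname{Var}(F)\;\le\;\frac\beta\alpha\cdot\frac{\|\xi(0)\|_2^2}{n^2}.$$
*The estimate $\operatorname{Var}(F)=\Theta(\|\xi(0)\|_2^2/n^2)$ holds uniformly over centred initial states if and only if $1-\sigma\lambda_2(P)=\Omega(1)$. In particular, it holds on all regular graphs if $k=1$ or if $k<d$ is a constant, and it holds for all $k$ if $1-\lambda_2(P)=\Omega(1)$.*

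Two points in the comparison with [1] need comment.

*The lower bound on the variance.* Theorem 2.2(2) of [1] asserts $\operatorname{Var}(F)=\Theta(\|\xi(0)\|_2^2/n^2)$ for all regular graphs and all $k$. In this generality the lower bound is false. Take an even cycle with $k=2$, and put the value $1$ on one half and $-1$ on the other. Then $\sigma=1$ and $\xi(0)^\top(I-P)\xi(0)=2$, so (1) gives
$$\operatorname{Var}(F)=\frac{4(1-\alpha)}{(1+\alpha)n^2},\qquad\text{whereas}\qquad\frac{\|\xi(0)\|_2^2}{n^2}=\frac1n .$$
The detailed expression in [1, Proposition 5.8] is correct: it simplifies to (1), up to its error term $\pm n^{-5}$. The slip is in the last line of the deduction of the theorem from it, where the factor $2dk-d-k$ should be $d-k$. Corollary 2.3 proves the claim in every case in which it is true.

*The meaning of tightness.* Part (1) says that no bound of smaller order holds with high probability. The lower-bound argument of [1] shows that $\mathbb E\,\phi(\xi(t))$ stays above $\varepsilon$ for $\Omega(B)$ steps, and we prove this as well. Proposition B.2 of [1] is worded as a bound on $\mathbb E(T)$. That wording does not follow from the estimate on $\mathbb E\,\phi$ alone, and we do not prove it.

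**Definition 2.4 (Edge Model).** Each step picks one of the $2m$ ordered pairs $(u,v)$ of adjacent nodes uniformly at random, and replaces $\xi_u$ by $\alpha\xi_u+\beta\xi_v$.

Let $L$ be the graph Laplacian and $\lambda_2(L)$ its second-smallest eigenvalue.

**Theorem 2.5 (Edge Model).** *Suppose that $\sum_u\xi_u(0)=0$.*

1. *(Convergence time.) With high probability $T=O\big(m\log(n\|\xi(0)\|_2^2/\varepsilon)/\lambda_2(L)\big)$. For some initial state this is tight, in the sense of Theorem 2.2.*
2. *(Concentration.) On every connected graph, regular or not,*
$$\operatorname{Var}(F)=\frac{\beta\,\|\xi(0)\|_2^2}{\alpha n^2+\beta n}.$$

A lazy variant, in which each step is skipped with probability $1/2$, is also mentioned in [1]. Skipping steps does not change the law of $F$, and it halves every expected one-step change below. It therefore affects only the constants in the time bounds.

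## 3 Previous Related Results

**Randomised gossip.** Fagnani and Zampieri [3] studied the deviation of the limit from the initial average in asymmetric gossip, which includes the Edge Model. Tahbaz-Salehi and Jadbabaie [5] expressed the variance for general random consensus processes through a dominant eigenvector of the second moment of the update matrix. The stationary distribution computed in [1] is such an eigenvector.

The closest precursor of our proof is due to Frasca and Hendrickx [4]. They show that a combination of $(\sum_u\xi_u)^2$ and $\|\xi\|_2^2$ is a supermartingale, a formulation for which they thank G. Como. Their result implies the upper bound in Corollary 2.3, and the inequality "$\le$" in Theorem 2.5(2). It gives no lower bound.

**Asynchronous DeGroot dynamics.** Elboim, Peres and Peretz [2] treat the process in which a node adopts the mean of all its neighbours, corresponding to $\alpha=0$ and $k=d$. They combine the squared average with the Dirichlet energy, and on regular graphs this determines the variance exactly. The matrix
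$$I-\sigma P=(1-\sigma)I+\sigma(I-P)$$
interpolates between the quadratic form of [4] and that of [2].

**Convergence time.** The potential $\phi$, its contraction in expectation, and the use of an eigenvector as a slow initial state all appear in [1], and also in [2] for the process studied there. Tracking an eigenvector to obtain lower bounds is familiar from Wilson's method [6]. We shorten the contraction estimate and add a stopping argument, so that the lower bound applies to $T$ itself.

## 4 Notation and Preliminaries

Write $\langle x,y\rangle_\pi=\sum_u\pi_ux_uy_u$ and $M(t)=\langle\mathbf 1,\xi(t)\rangle_\pi$. Then $\phi(x)=\|x\|_\pi^2-\langle\mathbf 1,x\rangle_\pi^2$. Let
$$\Lambda=2(I-P),\qquad\text{so that}\qquad(\Lambda x)_u=\frac1{d_u}\sum_{v\sim u}(x_u-x_v).$$
This is the normalised Laplacian. It is self-adjoint for $\langle\cdot,\cdot\rangle_\pi$, its eigenvalues lie in $[0,2]$, and its kernel consists of the constant vectors. Its second-smallest eigenvalue is $\gamma=2(1-\lambda_2(P))$, so
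$$\langle x,\Lambda x\rangle_\pi=\frac1{2m}\sum_{\{u,v\}\in E}(x_u-x_v)^2\;\ge\;\gamma\,\phi(x). \tag{2}$$

When considering a single step, we write $\xi$ and $\xi'$ for the states before and after it, and all expectations are conditional on $\xi$. The step adds $\delta=\frac\beta k\sum_i(\xi_{v_i}-\xi_u)$ to the coordinate of the random node $u$. Put
$$g_u=\frac1{d_u}\sum_{v\sim u}(\xi_v-\xi_u)^2,\qquad\text{so that}\qquad\sum_u\pi_ug_u=2\langle\xi,\Lambda\xi\rangle_\pi . \tag{3}$$
Let $\sigma_u$ be defined as $\sigma$, with $d_u$ in place of $d$.

**Lemma 4.1.** *We have $\mathbb E(\delta\mid u)=-\beta(\Lambda\xi)_u$ and*
$$\mathbb E(\delta^2\mid u)=\beta^2\big((1-\sigma_u)\,g_u+\sigma_u(\Lambda\xi)_u^2\big)\le\beta^2g_u .$$

*Proof.* Each difference $\xi_{v_i}-\xi_u$ has mean $-(\Lambda\xi)_u$ and second moment $g_u$. The product of two differences with distinct indices has mean $(d_u(\Lambda\xi)_u^2-g_u)/(d_u-1)$. Expanding $\delta^2$ into $k$ squares and $k(k-1)$ such products gives the formula. The inequality holds because $(\Lambda\xi)_u^2\le g_u$. ∎

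Averaging the first identity over $u$ gives, for any vector $y$ determined before the step,
$$\mathbb E(\pi_uy_u\delta)=-\frac\beta n\langle y,\Lambda\xi\rangle_\pi . \tag{4}$$
The choice $y=\mathbf 1$ shows that $M(t)$ is a martingale.

**Lemma 4.2.** *We have $\mathbb E\,\phi(\xi(t))\le e^{-2\alpha\beta\gamma t/n}\,\phi(\xi(0))$. Almost surely all values converge to a common limit $F$, and $\mathbb E(F)=0$.*

*Proof.* A step changes $\|\xi\|_\pi^2$ by $\pi_u(2\xi_u\delta+\delta^2)$, and it does not decrease $M^2$ in expectation. By (4), Lemma 4.1, (3) and (2),
$$\mathbb E\,\phi(\xi')-\phi(\xi)\le\frac{-2\beta+2\beta^2}{n}\langle\xi,\Lambda\xi\rangle_\pi\le-\frac{2\alpha\beta\gamma}{n}\,\phi(\xi).$$
Iterating gives the first claim.

The largest value never increases and the smallest never decreases. Since $\mathbb E\,\phi(\xi(t))\to0$, their limits coincide almost surely. The values are bounded, so $\mathbb E(F)=\lim_t\mathbb E\,M(t)=0$. ∎

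## 5 Proof of the Concentration Bounds

In this section $G$ is $d$-regular, so $\pi$ is uniform. Put
$$H=I-\sigma P=(1-\sigma)I+\tfrac\sigma2\Lambda,\qquad S(t)=\sum_u\xi_u(t).$$
The matrix $H$ is symmetric, its diagonal entries all equal $1-\sigma/2$, and $H\mathbf 1=(1-\sigma)\mathbf 1$.

**Lemma 5.1.** *The process $Z(t)=\beta\,\xi(t)^\top H\xi(t)+(\alpha+\beta\sigma/2)\,S(t)^2$ is a martingale.*

*Proof.* By Lemma 4.1 and (3), and then by the first identity of Lemma 4.1,
$$\mathbb E(\delta^2)=\frac{\beta^2}{n}\Big(2(1-\sigma)\,\xi^\top\Lambda\xi+\sigma\,\xi^\top\Lambda^2\xi\Big)=\frac{2\beta^2}{n}\,\xi^\top H\Lambda\xi=-2\beta\,\mathbb E\big(\delta\,(H\xi)_u\big).$$
A step changes $\xi^\top H\xi$ by $2\delta(H\xi)_u+(1-\sigma/2)\delta^2$. The expected change of $\beta\,\xi^\top H\xi$ is therefore
$$\big(-1+\beta(1-\sigma/2)\big)\,\mathbb E(\delta^2)=-(\alpha+\beta\sigma/2)\,\mathbb E(\delta^2).$$
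The expected change of $S^2$ is $\mathbb E(\delta^2)$, because $S=nM$ is a martingale with increment $\delta$. The two contributions to $Z$ cancel. ∎

*Proof of Theorem 2.2(2).* The martingale $Z$ is bounded, $S(0)=0$, and $\xi(t)\to F\mathbf 1$ almost surely. Hence
$$\beta\,\xi(0)^\top H\xi(0)=Z(0)=\mathbb E\Big(\lim_{t\to\infty}Z(t)\Big)=\Big(\beta(1-\sigma)\,n+(\alpha+\beta\sigma/2)\,n^2\Big)\,\mathbb E(F^2).$$
Since $\mathbb E(F)=0$, this is (1). ∎

*Proof of Corollary 2.3.* The denominator in (1) lies between $\alpha n^2$ and $n^2$. On centred vectors the eigenvalues of $H$ lie in $[1-\sigma\lambda_2(P),\,1]$. This gives both bounds.

An eigenvector for $\lambda_2(P)$ attains the lower bound within a factor $1/\alpha$, which gives the equivalence. For the special cases, note that $1-\sigma\lambda_2(P)\ge\max\{1-\sigma,\,1-\lambda_2(P)\}$, and that $1-\sigma=\frac{d-k}{k(d-1)}\ge k^{-2}$ when $k<d$. ∎

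## 6 Future Work

Two questions remain. The first is to find a counterpart of (1) for the Node Model on irregular graphs, where the increment $\pi_u\delta$ of $M$ has a weight that depends on the node. The second is whether every graph has an initial state with $\mathbb E(T)=\Omega(B)$.

## Appendix A. Node Model – Convergence Time

We prove Theorem 2.2(1). The graph need not be regular.

### A.1 Upper Bound

Let $r=\|\xi(0)\|_2^2/\varepsilon$, so that $\phi(\xi(0))\le r\varepsilon$. If $r\le1$, then $T=0$. Otherwise, Lemma 4.2 and Markov's inequality give
$$\Pr(T>t)\le r\,e^{-2\alpha\beta\gamma t/n}.$$
For any constant $b\ge1$, this is at most $n^{-b}$ once $t\ge bn\log(nr)/(2\alpha\beta\gamma)$. Hence $T=O(B)$ with high probability. ∎

### A.2 Lower Bound

Choose $f$ with $\Lambda f=\gamma f$ and $\|f\|_\pi=1$. This vector is centred and does not depend on $k$. Since $n^{-2}\le\pi_u\le1$, we have $1\le\|f\|_2^2\le n^2$.

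Put $q=1-\beta\gamma/n$. As $\gamma\le2\le n$, we have $q\ge\alpha$. The inequality $\log q\ge-(1-q)/q$ then gives $q^t\ge e^{-\beta\gamma t/(\alpha n)}$.

**Proposition A.1.** *If $\xi(0)=sf$ with $s>0$, then for all $t\ge0$,*
$$\mathbb E\,\phi(\xi(t))\ge s^2q^{2t}\qquad\text{and}\qquad\sqrt{\Pr(T>t)}\ge q^t-\frac{\sqrt\varepsilon}{s}.$$

*Proof.* Let $Y(t)=\langle f,\xi(t)\rangle_\pi$. By (4), $q^{-t}Y(t)$ is a martingale starting at $s$. Since $f$ is a centred unit vector, $Y(t)^2\le\phi(\xi(t))$. The first claim follows by Jensen's inequality.

For the second, stop the martingale at $\tau=\min\{T,t\}$. On the event $T\le t$ we have $|Y(\tau)|\le\sqrt\varepsilon$. Also $\mathbb E\,Y(t)^2\le s^2$, by Lemma 4.2. The Cauchy–Schwarz inequality now gives
$$s=\mathbb E\big(q^{-\tau}Y(\tau)\big)\le q^{-t}\,\mathbb E|Y(\tau)|\le q^{-t}\Big(\sqrt\varepsilon+s\sqrt{\Pr(T>t)}\Big).\qquad∎$$

To prove tightness, we may assume $b\le1$. Take $s=n\sqrt\varepsilon$. Then $n\|\xi(0)\|_2^2/\varepsilon\le n^5$, so $B\le10\,n\log n/\gamma$. With $c=\alpha b/(30\beta)$ and $t=\lfloor cB\rfloor$ we get $q^t\ge n^{-b/3}$. Hence, for large $n$,
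$$\Pr(T>cB)\ge\big(n^{-b/3}-n^{-1}\big)^2>n^{-b}.$$
This completes the proof of Theorem 2.2. ∎

The mean-square statement of [1] corresponds to $s=n$. In that case $\mathbb E\,\phi(\xi(t))>\varepsilon$ for all $t<\alpha n\log(n^2/\varepsilon)/(2\beta\gamma)$. This is $\Omega(B)$ steps for every $\varepsilon\in(0,1)$, because $n\|\xi(0)\|_2^2/\varepsilon\le(n^2/\varepsilon)^3$.

## Appendix B. Edge Model

We prove Theorem 2.5. Now $\delta=\beta(\xi_v-\xi_u)$, and averaging over the $2m$ ordered pairs gives
$$\mathbb E(y_u\delta)=-\frac{\beta}{2m}\,y^\top L\xi,\qquad\mathbb E(\delta^2)=\frac{\beta^2}{m}\,\xi^\top L\xi .$$
Taking $y=\mathbf 1$ shows that $S(t)=\sum_u\xi_u(t)$ is a martingale. Taking $y=\xi$ gives
$$\mathbb E\|\xi'\|_2^2-\|\xi\|_2^2=-\frac{\alpha\beta}{m}\,\xi^\top L\xi=-\frac\alpha\beta\,\mathbb E(\delta^2). \tag{5}$$

**Convergence time.** Let $\psi(x)=\min_a\sum_u(x_u-a)^2$, so that $\psi(\xi)=\|\xi\|_2^2-S^2/n$. Since $\phi(x)=\min_a\sum_u\pi_u(x_u-a)^2$, we have $\phi\le\psi\le n^2\phi$.

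By (5) and the inequality $\xi^\top L\xi\ge\lambda_2(L)\psi(\xi)$,
$$\mathbb E\,\psi(\xi(t))\le e^{-\alpha\beta\lambda_2(L)t/m}\,\psi(\xi(0)).$$
Convergence to a limit $F$ with $\mathbb E(F)=0$ follows as in Lemma 4.2. The upper bound on $T$ follows as in Appendix A.1.

For the lower bound, let $f$ be an eigenvector for $\lambda_2(L)$ with $\|f\|_2=1$, and take $\xi(0)=sf$. Put $Y(t)=f^\top\xi(t)$ and $q=1-\beta\lambda_2(L)/2m$. Then $q^{-t}Y(t)$ is a martingale, and $q\ge\alpha$ because $\lambda_2(L)\le\operatorname{tr}L=2m$. Moreover $Y^2\le\psi\le n^2\phi$ and $\mathbb E\,\psi(\xi(t))\le s^2$. The proof of Proposition A.1 therefore gives
$$\sqrt{\Pr(T>t)}\ge q^t-\frac{n\sqrt\varepsilon}{s}.$$
Take $s=n^2\sqrt\varepsilon$, so that $n\|\xi(0)\|_2^2/\varepsilon=n^5$. The calculation in Appendix A.2 then applies, with $2m/\lambda_2(L)$ in place of $n/\gamma$.

**Concentration.** By (5), the process $\beta\|\xi(t)\|_2^2+\alpha S(t)^2$ is a bounded martingale. It starts at $\beta\|\xi(0)\|_2^2$ and converges to $(\beta n+\alpha n^2)F^2$. Taking expectations gives the formula for $\operatorname{Var}(F)$. ∎
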